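\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in,centering]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stable pulses in gradient reaction-diffusion systems:\\ existence and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Sturm-Liouville theory, a scalar reaction-diffusion equation has no stable pulses, and Beck et al.\ proved that symmetric pulses remain unstable in systems with gradient nonlinearity. Beck and Jaquette asked what happens without symmetry. We show that the shape of a pulse presents no other obstruction: every asymmetric pulse is a stable solution of some gradient system. Our main result is that no effective criterion in terms of the nonlinearity exists either. For gradient systems with cubic nonlinearity, rational coefficients and a fixed number of components, the existence of a stable pulse is algorithmically undecidable. On the other hand, every stable pulse has a finite certificate, based on the absence of conjugate points. The problem is therefore equivalent to the halting problem. Validated numerics can find a stable pulse whenever there is one, but no method can always confirm that there is none.
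\end{abstract}

\section{Introduction}

Pulses are among the simplest coherent structures in partial differential equations, and the ones that can be observed over long times are those that are stable. A basic question about any model is therefore whether it has a stable pulse at all.

For a scalar reaction-diffusion equation, Sturm-Liouville theory answers this question once and for all. The derivative of a pulse lies in the kernel of the linearization, and it vanishes where the pulse has its extremum. This zero is a conjugate point, and it forces a positive eigenvalue \cite{KP}. So there are no stable pulses, whatever the nonlinearity may be.

The natural setting in which to extend this argument is the class of gradient systems
\begin{equation}\label{E:rd}
v_t=v_{xx}+\nabla G(v),\qquad v\in\R^n,\qquad x\in\R,
\end{equation}
where pulses and fronts make up the asymptotic states of bistable solutions \cite{Risler}. Beck et al.\ \cite{BCJ} used the Maslov index to show that conjugate points still count positive eigenvalues, and they concluded that symmetric pulses are unstable. Beck and Jaquette \cite{BJ} turned the count into a validated algorithm that treats one wave at a time; see \cite{BJP,BB} for related later work. They asked whether an asymmetric pulse can be stable. Behind this lies a broader question. Is there a criterion, in terms of the shape of the pulse or in terms of $G$, that does for systems what Sturm-Liouville theory does for scalar equations? The goal of this paper is to settle both forms of this question.

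We assume throughout that the background state is stable.

\begin{Hypothesis}\label{H}
$G$ is smooth, $G(0)=0$, $\nabla G(0)=0$, and $\nabla^2G(0)$ is negative definite.
\end{Hypothesis}

A \emph{pulse} is a nonconstant stationary solution $\varphi$ with $\varphi(\pm\infty)=0$. It satisfies $|\varphi'|^2=-2G(\varphi)$. It is \emph{symmetric} if it is even about some point, which happens exactly when $\varphi'$ has a zero. The linearization and its quadratic form are
\[
\cL=\partial_x^2+\nabla^2G(\varphi),\qquad Q(h)=\int_\R |h'|^2-\langle\nabla^2G(\varphi)h,h\rangle\,dx .
\]
The essential spectrum of $\cL$ is negative, and $\cL\varphi'=0$. We call $\varphi$ \emph{unstable} if $\cL$ has a positive eigenvalue. We call it \emph{stable} if there is no positive eigenvalue and zero is simple; this implies asymptotic stability up to translation \cite{Henry}. A diffusion matrix $D$, as in \cite{BCJ,BJ}, can be removed from both the stationary equation and $Q$ by the substitution $v\mapsto D^{1/2}v$.

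Our first result says that the instability theorem of \cite{BCJ} is the only one that can depend on shape alone.

\begin{Theorem}\label{thm:shape}
A pulse $\varphi$ of \eqref{E:rd} is a stable pulse for some potential $\tilde G$ satisfying Hypothesis \ref{H} if and only if it is not symmetric. Moreover, for $v\in\C\cong\R^2$ and $K$ large, $\varphi=\exp(4i\arctan e^x)$ is a stable pulse, with background state $v=1$, for
\begin{equation}\label{E:example}
-G(v)=\tfrac12|v-1|^2-\tfrac32(1-\re v)(|v|^2-1)+K(|v|^2-1)^2 .
\end{equation}
\end{Theorem}

Any further criterion must therefore use the potential. Our main result is that there is no effective one. Recall that a set $\cS\subset\mathbb N$ is \emph{recursively enumerable} if some algorithm halts exactly on the inputs in $\cS$.

\begin{Theorem}\label{thm:main}
Let $\cS\subset\mathbb N$ be recursively enumerable. There exist $n$ and polynomials $G_0,G_1$ on $\R^n$, of degree at most four and with rational coefficients, such that for every $N\in\mathbb N$ the potential $G=G_0+NG_1$ satisfies Hypothesis \ref{H} and the following hold.
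\begin{enumerate}
\item If $N\in\cS$, then \eqref{E:rd} has infinitely many stable pulses that are not translates of one another.
\item If $N\notin\cS$, then every pulse of \eqref{E:rd} is unstable.
\end{enumerate}
\end{Theorem}

In the opposite direction, conjugate points give a complete method for finding the stable pulses that do exist.

\begin{Theorem}\label{thm:cert}
There is an algorithm that, given a polynomial $G$ with rational coefficients satisfying Hypothesis \ref{H}, halts if and only if \eqref{E:rd} has a stable pulse.
\end{Theorem}

Taking $\cS$ to be the halting set, we see that the existence of a stable pulse is equivalent to the halting problem. Let the \emph{width} of a pulse be the diameter of $\{x:|\varphi(x)|\ge1/2\}$.

\begin{Corollary}\label{cor}
There is a family $G_0+NG_1$ of quartic potentials with the following properties.
\begin{enumerate}
\item No algorithm decides, given $N$, whether there is a stable pulse.
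\item There is no computable function $f$ such that, whenever a stable pulse exists, one exists with width at most $f(N)$.
\item If ZFC is consistent, then for some $N$ all pulses are unstable but ZFC does not prove it.
\end{enumerate}
\end{Corollary}

The degree in Theorem \ref{thm:main} is optimal. If $G$ has degree three, with cubic part $G_3$, then the stationary equation gives $0<\int|\varphi'|^2-\langle\nabla^2G(0)\varphi,\varphi\rangle=3\int G_3(\varphi)=-Q(\varphi)$, so every pulse is unstable. The restriction to one space dimension is also necessary, since Derrick's scaling argument \cite{Derrick} excludes stable pulses in higher dimensions. Our quartic potentials are not coercive, but Remark \ref{rem:coercive} gives coercive ones of degree six. The number of components is large, and we have not tried to minimize it. Theorem \ref{thm:main} does not say that the stability of a \emph{given} nondegenerate pulse is hard to determine; that is the task performed in \cite{BJ}.

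The mechanism behind \eqref{E:example} is not new. Bachas and Tomaras \cite{BT} found stable solitons that wind around a tilted Mexican hat potential, and Rabinowitz \cite{Rab} constructed minimizing homoclinic orbits that wind around a singularity. The use of Hilbert's tenth problem to prove undecidability for differential equations goes back at least to Adler \cite{Adler}. Undecidability is also known for the long-time behavior of trajectories \cite{Moore}, including those of a particle in a smooth potential well \cite{Tao}, and for the spectral gap of quantum spin systems \cite{CPW}. Nabutovsky \cite{Nab} used the word problem to produce locally minimizing geodesics. We know of no earlier undecidability result about the stability of nonlinear waves.

The proof of Theorem \ref{thm:main} uses pulses with a long core, of length $T$, in which several complex components are plane waves of the real Ginzburg-Landau equation. Their phases are pinned outside the core, so the $j$th component winds an integer number $k_j$ of times. The squared amplitude of this wave drops by about $(2\pi k_j/T)^2$, which is of the same order as the Dirichlet eigenvalue $(\pi/T)^2$ of the core. Now add a component whose growth rate is a linear combination of these drops. Whether it has a conjugate point is decided by a quadratic inequality in the $k_j$. Together with linear relations, such inequalities encode any Diophantine equation. The main work is to control \emph{all} pulses that could be stable, uniformly in $T$.

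In \S\ref{S:shape} we prove Theorem \ref{thm:shape}. In \S\ref{S:base} we construct and describe the pulses with long cores, and in \S\ref{S:tests} we use them to prove Theorem \ref{thm:main}. Theorem \ref{thm:cert} and Corollary \ref{cor} are proved in \S\ref{S:cert}, and \S\ref{S:future} lists some open problems.

\section{Stabilization of Asymmetric Pulses}\label{S:shape}

The idea is to make the potential stiff in the directions normal to the pulse.

\begin{Lemma}\label{lem:stiff}
Let $\varphi$ be an asymmetric pulse. Let $\mathcal B(x)$ be a bounded continuous family of positive semidefinite matrices with $\mathcal B\varphi'=0$, and with $\ker\mathcal B(x)=\R\varphi'(x)$ for a dense set of $x$. If $K$ is large, then $Q(h)+K\int\langle\mathcal Bh,h\rangle>0$ for all nonzero $h\in H^1$ that are orthogonal to $\varphi'$ in $L^2$.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples $h_K$ with $\|h_K\|_{H^1}=1$ and $K\to\infty$. The form $Q$ is the sum of a coercive form and a weakly continuous one. Hence a weak limit $h$ is nonzero, is orthogonal to $\varphi'$, and satisfies $Q(h)\le0$ and $\mathcal Bh=0$. Since $\varphi'$ has no zeros, $h=\tau\varphi'$ with $\tau\in H^1_{loc}$. The integrand of $Q(h)$ equals
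\[
\tau'^2|\varphi'|^2+(\tau^2\varphi'\cdot\varphi'')'.
\]
For large $|x|$ we have $|\varphi''|\le C|\varphi|\le C|\varphi'|$, so $\tau^2\varphi'\cdot\varphi''=O(|h|^2)\to0$. Thus $\int\tau'^2|\varphi'|^2\le0$ and $\tau$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
For a symmetric pulse we recall the conclusion of \cite{BCJ}. If $\varphi'(x_0)=0$, then $h=\varphi'1_{x>x_0}$ lies in $H^1$ and $Q(h)=0$. If $Q$ were nonnegative, $h$ would be a nonzero solution of $\cL h=0$ vanishing on a half line, which is impossible.

Let $\varphi$ be asymmetric. Suppose $\varphi(x_1)=\varphi(x_2)$ with $x_1\ne x_2$. Then $|\varphi'(x_1)|=|\varphi'(x_2)|$. These two vectors are not parallel, since otherwise $\varphi$ would be periodic or symmetric. So such pairs $(x_1,x_2)$ are isolated, and hence countable. For any $x$ not belonging to such a pair, the compact curve $\varphi(\R)\cup\{0\}$ is a single embedded arc near $\varphi(x)\neq0$. We can therefore choose countably many functions $\psi_i\in C_c^\infty(\R^n\setminus\{0\})$ that vanish on the curve and whose gradients span $\varphi'(x)^\perp$ for a dense set of $x$. Put $\Psi=\sum\kappa_i\psi_i^2$, with $\kappa_i>0$ so small that the series converges in every $C^r$. Then $\varphi$ is a pulse for $\tilde G=G-K\Psi$, and Lemma \ref{lem:stiff} with $\mathcal B=\nabla^2\Psi(\varphi)$ shows that it is stable for large $K$.

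For \eqref{E:example}, write $v=\rho e^{i\theta}$. On $\rho=1$ we have $-\partial_\theta G=\sin\theta$ and $-\partial_\rho G=-2(1-\cos\theta)$. The function $\theta=4\arctan e^x$ satisfies $\theta''=\sin\theta$ and $\theta'^2=2(1-\cos\theta)$, so $e^{i\theta}$ is an asymmetric pulse for every $K\ge0$. The Hessian of $G$ at $v=1$ is negative definite already for $K=0$. Apply Lemma \ref{lem:stiff} with $\mathcal B=8\varphi\varphi^T$.
\end{proof}

\section{Determination of a Family of Pulses}\label{S:base}

Fix $m\ge1$ and numbers $b_j\in\{9,16\}$. For $(y,z_1,\dots,z_m)\in\R\times\C^m$ put $s_j=1-|z_j|^2$ and
\[
W=U(y)+\sum_{j=1}^m\Big(\frac14s_j^2+\frac{b_j}2y^2|z_j-1|^2\Big),\qquad U(y)=\frac12y^2(1-y)^2+\delta(1-y)^2(1+2y),
\]
where $\delta>0$ is small. The potential $G=-W$ satisfies Hypothesis \ref{H} with background state $y=z_j=1$, which we do not translate to the origin. We call its pulses \emph{base pulses}. They satisfy
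\begin{gather}
y''=y(1-y)(1-2y-6\delta)+y\sum_jb_j|z_j-1|^2,\qquad z_j''=-s_jz_j+b_jy^2(z_j-1),\label{E:ode}\\
y'^2+\sum_j|z_j'|^2=2W.\label{E:energy}
\end{gather}
By \eqref{E:ode}, neither $y$ nor $|z_j|$ has a maximum above $1$, and $y$ has no negative minimum. If $y=0$ somewhere, then $y\equiv0$. If $y=1$ somewhere, then all $z_j=1$ there, and $\varphi$ is constant by \eqref{E:energy}. Hence every base pulse satisfies
\begin{equation}\label{E:apriori}
0<y<1,\qquad |z_j|\le1,\qquad |\varphi'|\le C .
\end{equation}
Also, the $z_j$ cannot all be identically $1$, because then $y'^2=2U(y)$ would never vanish.

We call a base pulse \emph{admissible} if
\[
s_j\le\eps\quad\text{and}\quad y|z_j-1|\le\eps\qquad\text{for all $j$ and $x$.}
\]
Throughout, $\eps$ is sufficiently small and $0<\delta\le\eps$. The positive constants $C$ and $c$ do not depend on $\eps$, $\delta$ or the pulse. Unless stated otherwise, $o(1)$ refers to the limit $\eps\to0$ and is uniform in $\delta$ and the pulse.

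\subsection{The core}

Let $Y(x)=1/(1+e^x)$, which solves $Y''=Y(1-Y)(1-2Y)$.

\begin{Lemma}\label{lem:core}
After a translation, an admissible pulse satisfies $\{y\le1/2\}=[0,T]$, where $1/T=o(1)$ and $y'(0),y'(T)\ne0$. Both $y(x)-Y(x)$ and $y(T-x)-Y(x)$ are $o(1)$, uniformly for $x\le T/2$. Moreover,
\[
|z_j'|\le C\sqrt\eps,\qquad y+|y'|+|y''|\le Ce^{-d/2},\qquad\text{where } d=d(x):=\operatorname{dist}(x,\R\setminus(0,T)).
\]
\end{Lemma}

\begin{proof}
We have $|z_j''|\le C\eps$, so $|z_j'|^2\le C\eps$ by interpolation. It follows that
\begin{equation}\label{E:y}
y''=y(1-y)(1-2y)+O(\eps),\qquad y'^2=y^2(1-y)^2+O(\eps).
\end{equation}
In particular, $y$ has no critical values in $[C\sqrt\eps,1-C\sqrt\eps]$.

Let $I$ be a component of $\{y>1/2\}$, and put $u=z_j-1$ and $\xi=1-y$. Then $\xi''\le2\xi$. On $I$ we have $|u|\le2\eps$ and
\[
\re(\bar uu'')=(2\re u+|u|^2)(\re u+|u|^2)+b_jy^2|u|^2\ge2|u|^2,
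\]
so $|u|''\ge2|u|$ where $u\ne0$. If $I=\R$, this gives $z_j\equiv1$ for all $j$, which is impossible. Suppose that $I$ is bounded. The maximum principle gives $|u|\le4\eps\xi$ on $I$. Let $y$ attain its maximum over $I$ at $x_*$. Then $\xi(x_*)\le C\sqrt\eps$, and by Sturm comparison $\xi(x)\le\xi(x_*)\cosh\sqrt2(x-x_*)$. So $[x_*-1,x_*+1]\subset I$, and on this interval $|u|+|u''|\le C\eps\xi(x_*)$. Hence $|z_j'(x_*)|\le C\eps\xi(x_*)$ for all $j$. But \eqref{E:energy} gives $\sum|z_j'(x_*)|^2\ge2U\ge\xi(x_*)^2/4$, a contradiction.

Thus $\{y\le1/2\}$ is a compact interval $[0,T]$, and $y$ crosses $[C\sqrt\eps,1-C\sqrt\eps]$ exactly twice. By \eqref{E:y}, both $y(x)$ and $y(T-x)$ converge to $Y$ locally uniformly, so $T\to\infty$. The convergence is uniform for $x\le T/2$ because there are no other crossings. Finally, $y\le1/4$ where $d\ge C$, and there $y''\ge y/4$. This gives $y\le Ce^{-d/2}$, and the bounds on the derivatives follow from $|y''|\le Cy$.
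\end{proof}

We call $[0,T]$ the \emph{core}. Since $y\ge1/2$ outside the core, every $f\in H^1(\R)$ satisfies
\begin{equation}\label{E:hardy}
f(0)^2+f(T)^2+\int_\R e^{-d/4}f^2\le C\|f\|_y^2,\qquad \|f\|_y^2:=\int_\R f'^2+y^2f^2 .
\end{equation}

\subsection{Winding numbers}

For an admissible pulse write $z_j=\rho_je^{i\theta_j}$, with $\theta_j(-\infty)=0$ and $\theta_j(\infty)=2\pi k_j$. We call $k\in\Z^m$ its \emph{winding vector}. Put $J_j=\rho_j^2\theta_j'$.

Let $\psi_b$ be the solution of $\psi''=bY^2\psi$ that is bounded at $-\infty$ and has $\psi_b(0)=1$. It is positive and convex, and it is asymptotic at $+\infty$ to a line $\psi_b'(\infty)(x+\ell(b))$ of positive slope. The Wronskian $\psi_9\psi_{16}'-\psi_9'\psi_{16}$ increases from $0$ to $\psi_9'(\infty)\psi_{16}'(\infty)(\ell(9)-\ell(16))$. Therefore
\[
\Delta:=\ell(9)-\ell(16)>0 .
\]

It is important below that the errors in the next lemma are proportional to the individual wavenumber $\omega_j$.

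\begin{Lemma}\label{lem:wind}
For each admissible pulse there are constants $\omega_j$ and $\ell_j^\pm=\ell(b_j)+o(1)$ such that
\begin{equation}\label{E:quant}
\omega_j(T+\ell_j^-+\ell_j^+)=2\pi k_j,\qquad \delta\le\sum_j\omega_j^2\le3\delta .
\end{equation}
On $\R$ we have $|J_j|\le C|\omega_j|$, $|z_j-1|\le C|\omega_j|(1+d)$, and
\begin{equation}\label{E:amp}
|s_j-\omega_j^2|+|\rho_j'|+|\rho_j''|\le C\omega_j^2e^{-d/2},\qquad |J_j-J_j(T/2)|+|J_j'|\le C|\omega_j|e^{-d/2}.
\end{equation}
On the core,
\begin{equation}\label{E:phase}
\theta_j(x)=\omega_j(x+\ell_j^-)+O(|\omega_j|e^{-d/2})=2\pi k_jx/T+O(|\omega_j|).
\end{equation}
\end{Lemma}

\begin{proof}
We drop the index $j$. In polar coordinates,
\[
J'=by^2\rho\sin\theta,\qquad \rho''=J^2\rho^{-3}-\rho(1-\rho^2)+by^2(\rho-\cos\theta).
\]

\emph{The phase.} On $x\le T/2$, regard the first equation as the linear equation $(\rho^2\theta')'=a\theta$, with $a=by^2\rho\sin\theta/\theta$. By admissibility and Lemma \ref{lem:core}, $\rho\to1$ and $a\to bY^2$ uniformly as $\eps\to0$. Also $a\ge2$ for $x\le0$, and $|a|\le Ce^{-x}$ on $[0,T/2]$. Hence $\theta=\theta(0)\psi$, where $\psi$ is the solution that is bounded at $-\infty$ and has $\psi(0)=1$, and $\psi\to\psi_b$ locally in $C^1$. For $x\le0$, both $\psi$ and $\rho^2\psi'$ are positive and increasing. On $[0,T/2]$, Gronwall's inequality gives $|\psi|\le C(1+x)$, and so $|(\rho^2\psi')'|\le Ce^{-x/2}$. By dominated convergence, $(\rho^2\psi')(T/2)\to\psi_b'(\infty)>0$. With $J_*=J(T/2)$, we conclude that for $x\le T/2$
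\[
|\theta|\le C|J_*|(1+d),\qquad |J-J_*|+|J'|\le C|J_*|e^{-d/2}.
\]
The same argument applies to $2\pi k-\theta(T-x)$.

\emph{The amplitude.} Since $|J_*|\le C\sqrt\eps$, there is a unique small $\omega$ with $J_*=\omega(1-\omega^2)$. Let $\bar\rho=\sqrt{1-\omega^2}$. The function $\rho\mapsto J_*^2\rho^{-3}-\rho(1-\rho^2)$ vanishes at $\bar\rho$ and has derivative at least $1$ near $\rho=1$. So $r=\rho-\bar\rho$ is a bounded solution of
\[
r''-a_1(x)r=(J^2-J_*^2)\rho^{-3}+by^2(\bar\rho-\cos\theta),\qquad 1\le a_1\le C .
\]
The right side is $O(\omega^2e^{-d/2})$. The Green's function is bounded by $\frac12e^{-|x-x'|}$, and $d$ is $1$-Lipschitz. Therefore $r$, $r''$ and $r'$ are all $O(\omega^2e^{-d/2})$. This proves \eqref{E:amp} and the bound on $|z-1|$, and it gives
\[
|\theta'-\omega|\le C|\omega|e^{-d/2}.
\]

\emph{The offsets.} If $\omega=0$, then $z\equiv1$, and we put $\ell^\pm=\ell(b)$. Otherwise define $\ell^\pm$ by $\theta(T/2)=\omega(T/2+\ell^-)$ and $2\pi k-\theta(T/2)=\omega(T/2+\ell^+)$. Then
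\[
\ell^-=\frac{\theta(0)}\omega+\int_0^{T/2}\Big(\frac{\theta'}\omega-1\Big)dx .
\]
Since $\theta/\omega\to\psi_b/\psi_b'(\infty)$ locally in $C^1$, dominated convergence gives $\ell^-\to\ell(b)$. The same holds for $\ell^+$. The identity in \eqref{E:quant} holds by definition, and integrating $\theta'$ from $T/2$ gives \eqref{E:phase}.

\emph{The energy.} At $x=T/2$, equation \eqref{E:energy} reads $\sum(\omega_j^2-\frac32\omega_j^4)=2\delta+O(e^{-T/4})$. Some $z_j$ is nonconstant, so some $k_j\neq0$, and $\sum\omega_j^2\ge c/T^2$. The exponential error is thus negligible, and $\sum\omega_j^2=(2+o(1))\delta$.
\end{proof}

We record two consequences:
\begin{equation}\label{E:size}
1\le|k|\le C\sqrt\delta\,T,\qquad s_j+y|z_j-1|\le C\sqrt\delta\quad\text{on }\R .
\end{equation}

\subsection{Existence}

We obtain admissible pulses as shortest paths in the Jacobi metric, as is done for heteroclinic orbits in \cite{MS}.

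\begin{Proposition}\label{prop:exist}
Fix $\eps$. If $\delta$ is sufficiently small, then every $k\in\Z^m$ with $|k|$ sufficiently large is the winding vector of an admissible pulse.
\end{Proposition}

\begin{proof}
Consider the region $-\frac12\le y\le\frac32$, $\frac12\le\rho_j\le2$, $\theta\in\R^m$. Give a path $\gamma$ in this region the length $\Lambda=\int\sqrt{2W}\,|d\gamma|$, where $|d\gamma|^2=dy^2+\sum|dz_j|^2$. Here $W$ is nonnegative and periodic in $\theta$, and it vanishes only at the points $P_k=(1,1,2\pi k)$. So closed bounded sets are compact, and there is a shortest path $\gamma$ from $P_0$ to $P_k$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{E:CS}
\sqrt{2W}\,|d\gamma|\ge|y(1-y)|\,|dy|+c\sum_j\big(|s_j|+|y||z_j-1|\big)|dz_j| .
\end{equation}

For small $\sigma\ge0$, let $\cT_\sigma=\{|y|\le\sigma,\ |\rho_j-1|\le\sigma\text{ for all }j\}$. On $\cT_0$ we have $W=\delta$. Fix $\sigma>0$. Outside $\cT_\sigma$ we have $W\ge c\sigma^2$ whenever some $\cos\theta_j\le0$. Hence, along an arc of length $\Lambda$ outside $\cT_\sigma$, the vector $\theta$ changes by at most $C_\sigma(\Lambda+1)$, with $C_\sigma\geq1$ independent of $\delta$. Take $\delta$ so small that $\sqrt{2\delta}\,C_\sigma\le\sigma^2$.

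Consider a maximal subarc of $\gamma$ outside $\cT_\sigma$. Let $\nu\in\{0,1,2\}$ be the number of its endpoints that are endpoints of $\gamma$; the others lie on $\partial\cT_\sigma$. Without changing $\theta$, we can join a point of $\partial\cT_\sigma$ to $\cT_0$ at cost $C\sigma^2$, and we can join $P_0$ or $P_k$ to $\cT_0$ at cost $\frac16+C\sigma^2$. Comparison with the detour through $\cT_0$ gives $\Lambda\le\frac\nu6+C\sigma^2+\sigma^2(\Lambda+1)$, and so
\[
\Lambda\le\frac\nu6+C\sigma^2 .
\]

The case $\nu=2$ bounds $|k|$, so it does not occur when $|k|$ is large. If $\nu=0$, then by \eqref{E:CS} the arc stays in $\cT_{C\sigma}$.

If $\nu=1$, the passage of $y$ between $1$ and $\sigma$ contributes at least $\frac16-\frac12\sigma^2$ to the first term of \eqref{E:CS}. The other terms, and any backtracking of $y$, therefore contribute at most $C\sigma^2$. It follows that $|s_j|\le C\sigma$ and $-C\sigma\le y\le1+C\sigma$ on the arc. It also follows that, if $y=\mu\ge C\sigma$ at some point, then $y\ge\mu/2$ between that point and the endpoint $P_0$ or $P_k$. On that part of the arc, \eqref{E:CS} gives $\mu|z_j-1|^2\le C\sigma^2$. So $|y||z_j-1|\le C\sigma$ on the whole arc. Taking $\mu=1$ shows that the arc meets no other zero of $W$.

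Thus $\gamma$ avoids the boundary of the region, meets $\{W=0\}$ only at its endpoints, and satisfies $|s_j|+|y||z_j-1|\le C\sigma$. Parametrized so that \eqref{E:energy} holds, it solves \eqref{E:ode}, and by uniqueness it takes infinite time to reach its endpoints. It remains to choose $\sigma$ with $C\sigma\le\eps$.
\end{proof}

\subsection{Stability}

\begin{Proposition}\label{prop:stable}
There is a constant $C_*$ such that every admissible pulse with $\delta T\ge C_*$ is a stable pulse of the potential $-W$.
\end{Proposition}

\begin{proof}
Write a perturbation $h$ as $g$ in the $y$ component and $(r_j+i\rho_j\vartheta_j)e^{i\theta_j}$ in the $z_j$ component. Dropping indices inside sums,
\begin{align*}
Q(h)=\int& g'^2+\Big(U''(y)+\sum b|z-1|^2\Big)g^2\\
&+\sum\Big[r'^2+(3\rho^2-1+\theta'^2+by^2)r^2+\rho^2\vartheta'^2+by^2\rho\cos\theta\,\vartheta^2\Big]\\
&+\sum\Big[4\rho\theta'r\vartheta'+2by^2\sin\theta\,r\vartheta+4byg\big((\rho-\cos\theta)r+\rho\sin\theta\,\vartheta\big)\Big]dx .
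\end{align*}
Let $\|h\|_*^2=\|g\|_{H^1}^2+\sum(\|r_j\|_{H^1}^2+\|\vartheta_j\|_y^2)$. By Lemmas \ref{lem:core} and \ref{lem:wind}, $|\theta_j'|\le C\sqrt\delta$ and $y|z_j-1|\le C\sqrt\delta e^{-d/4}$. By \eqref{E:hardy}, the third line is then $O(\sqrt\delta)\|h\|_*^2$, and so is the error made in replacing $\rho\cos\theta$ by $1$ in the second line.

The form $\int g'^2+(1-6Y+6Y^2)g^2$ is nonnegative, and its kernel is spanned by $Y'$, which has no zeros. So it is coercive in $H^1$ on $\{g(0)=0\}$. We use this at both ends of the core, by means of Lemma \ref{lem:core} and a partition $\chi_1^2+\chi_2^2=1$ that varies only on $[T/3,2T/3]$ and has $|\chi_i'|\le C/T$. The result is
\begin{equation}\label{E:coercive}
Q(h)\ge c\|h\|_*^2\qquad\text{if }g(0)=g(T)=0 .
\end{equation}

Since $y'(0),y'(T)\ne0$, any element of $H^1$ can be written as $\tau\varphi'+h$, where $h$ is as in \eqref{E:coercive} and $\tau$ is continuous, affine on the core with slope $\kappa$, and constant on either side of it. Using $\cL\varphi'=0$, we find
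\[
Q(\tau\varphi'+h)=Q(h)+\kappa^2\int_0^T|\varphi'|^2+2\kappa\int_0^T(\varphi'\cdot h'-\varphi''\cdot h).
\]
On the core, $|\varphi'|^2\ge2U\ge\delta$. The last integrand equals
\[
y'g'-y''g+\sum\big[\rho'r'-\rho''r+2\rho\theta'^2r+J\vartheta'-J'\vartheta\big].
\]
The term $2\rho\theta'^2r$ contributes $O(\delta\sqrt T)\|h\|_*$. The term $J(T/2)\vartheta'$ integrates to boundary values. All remaining coefficients are $O(e^{-d/2})$. By \eqref{E:hardy},
\[
Q(\tau\varphi'+h)\ge c\|h\|_*^2+\delta T\kappa^2-C(1+\delta\sqrt T)|\kappa|\,\|h\|_* .
\]
The right side is positive definite in $(\kappa,\|h\|_*)$ when $\delta$ is small and $\delta T$ is large. So $Q\ge0$, with equality only on multiples of $\varphi'$.
\end{proof}

\section{Methodology for Encoding Diophantine Equations}\label{S:tests}

A \emph{test} is a polynomial $M(y,z)$ of degree at most two that is negative at the background state. Given finitely many tests $M_i$, we add one real component $w_i$ for each and set
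\begin{equation}\label{E:G}
G=-W+\sum_i\Big(\frac12M_i(y,z)w_i^2+\frac14w_i^4\Big).
\end{equation}
This potential is quartic. After translating $(y,z,w)=(1,1,0)$ to the origin, it satisfies Hypothesis \ref{H}.

Suppose that a pulse of \eqref{E:G} has $w_i\not\equiv0$. Let $h$ have $w_i$ in that component and zero in the others. The equation $w_i''+M_iw_i+w_i^3=0$ gives $Q(h)=-2\int w_i^4<0$, so the pulse is unstable. The remaining pulses are the base pulses $\varphi$, with $w=0$. For these, $\cL$ is the direct sum of the linearization for $-W$ and the scalar operators $\partial_x^2+M_i(\varphi)$.

We say that $\varphi$ \emph{passes} the test $M$ if $\partial_x^2+M(\varphi)$ has no positive spectrum, that is, no conjugate points. It \emph{passes strictly} if the spectrum is negative. We will use two elementary facts.
\begin{enumerate}
\item[(F1)] If $M(\varphi)\le0$ on $\R$, then $\varphi$ passes strictly.
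\item[(F2)] If $\varphi$ passes, then $\min M(\varphi)\le\pi^2/L^2$ on every interval of length $L$.
\end{enumerate}

\subsection{Testing squares}

\begin{Lemma}\label{lem:square}
Let $M=\sum c_js_j-y^2$ with $c_j\in\R$, and let $\varphi$ be admissible.
\begin{enumerate}
\item If $\varphi$ passes, then $\sum c_jk_j^2\le\frac25+\frac CT\sum|c_j|k_j^2$, with $C$ independent of the $c_j$.
\item Fix the $c_j$, and fix those $k_j$ for which $c_j\ne0$. If $\sum c_jk_j^2\le\frac15$ and $T$ is sufficiently large, then $\varphi$ passes strictly.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $[T/10,9T/10]$ we have $y^2\le Ce^{-T/10}$, and Lemma \ref{lem:wind} gives
\[
s_j=\frac{4\pi^2k_j^2}{T^2}\big(1+O(1/T)\big).
\]
The first claim follows from (F2) with $L=4T/5$, since $25/64<2/5$.

For the second claim, Lemma \ref{lem:wind} gives
\[
\sum c_js_j\le\Big(\frac{4\pi^2}{5T^2}+\frac{C'}{T^3}\Big)1_{[0,T]}+\frac{C'}{T^2}e^{-d/2},
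\]
where $C'$ depends on the fixed data. Let $f\in H^1(\R)$. Subtracting its affine interpolant on the core and using \eqref{E:hardy}, we get
\[
\|f\|_{L^2(0,T)}\le\frac T\pi\|f'\|_{L^2}+\sqrt T\big(|f(0)|+|f(T)|\big)\le\Big(\frac T\pi+C\sqrt T\Big)\|f\|_y .
\]
With \eqref{E:hardy} again, $\int\sum c_js_jf^2\le\frac9{10}\|f\|_y^2$ for large $T$. Thus $\int f'^2-Mf^2\ge\frac1{10}\|f\|_y^2$.
\end{proof}

\subsection{Excluding the zero solution}

The tests of Lemma \ref{lem:square} cannot force a winding number to be nonzero. For this we use two components $z_\alpha$ and $z_\beta$, with $b_\alpha=9$ and $b_\beta=16$. If they wind equally often, their phase difference marks the position within the core.

\begin{Lemma}\label{lem:marker}
There is a rational $\Gamma>1$, independent of $\eps$ and $\delta$, such that the test
\begin{equation}\label{E:marker}
M=\re z_1-\Gamma\big(y^2+\delta^{-1}|z_\alpha-z_\beta|^2\big)
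\end{equation}
has the following properties for small $\eps$. Let $\varphi$ be admissible with $k_\alpha=k_\beta$. If $k_1=0$, then $\varphi$ does not pass. If $k_1=1$ and $\omega_\alpha^2\ge\delta/4$, then $\varphi$ passes strictly.
\end{Lemma}

\begin{proof}
By \eqref{E:quant}, $\omega_\beta=\omega_\alpha(1+(2\Delta+o(1))/T)$. Then \eqref{E:phase} shows that on the core
\begin{equation}\label{E:diff}
\theta_\alpha-\theta_\beta=\omega_\alpha\Big[\Delta\Big(1-\frac{2x}T\Big)+o(1)+O(e^{-d/2})\Big],\qquad \rho_\alpha-\rho_\beta=O(\delta).
\end{equation}

Suppose that $k_1=1$ and $\omega_\alpha^2\ge\delta/4$, and consider a point where $\re z_1>0$. Let $d_0$ be a large constant. If $d\le d_0$, then $y\ge c$ by Lemma \ref{lem:core}. If $d>d_0$, then \eqref{E:phase} gives $|1-2x/T|\ge1/3$, and \eqref{E:diff} gives $|z_\alpha-z_\beta|^2\ge c\delta$. So there is a fixed $\Gamma$ for which $M(\varphi)\le0$ on $\R$, and (F1) applies.

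Suppose instead that $k_1=0$, so that $z_1\equiv1$. For $|x-T/2|\le5$, both $y^2$ and $\delta^{-1}|z_\alpha-z_\beta|^2$ are $o(1)$. There $M(\varphi)\ge1/2>\pi^2/100$, which violates (F2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat,Davis}: \emph{for every recursively enumerable $\cS$ there is a polynomial $P$ with integer coefficients such that $N\in\cS$ if and only if $P(N,\cdot)$ has an integer zero.}

\medskip
\noindent\textbf{The equations.} Introduce an unknown for each intermediate result in the evaluation of $P$. This replaces $P=0$ by a finite system of equations of the forms $k_i+k_j=k_l$ and $k_ik_j=k_l$, together with $k_1=1$ and $k_2=N$. Make the system homogeneous by writing $k_ik_j=k_lk_1$ and $k_1k_2=Nk_1^2$. Then express each product through $2k_ik_j=(k_i+k_j)^2-k_i^2-k_j^2$, with a new unknown for each sum.

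We obtain a system in unknowns $k_1,\dots,k_\mu$ that consists of \emph{sum relations} $k_i+k_j=k_l$ and \emph{square relations} $\sum c_jk_j^2=0$ with $c_j\in\Z$. It has an integer solution with $k_1=\pm1$ if and only if $N\in\cS$. Only one relation involves $N$, namely
\begin{equation}\label{E:input}
(2N+1)k_1^2+k_2^2-k_3^2=0,\qquad\text{where }k_3=k_1+k_2 .
\end{equation}
Add four further indices $p,p',\alpha,\beta$, so that $m=\mu+4$, and add the sum relation $k_p+k_1=k_{p'}$. Take $b_\beta=16$, and $b_j=9$ otherwise. Constants may now depend on $P$, but not on $N$.

\medskip
\noindent\textbf{The tests.} We use three groups of tests.
\begin{enumerate}
\item[(T1)] $K(\re(\zeta q)-\eps/4)$, where $\zeta\in\{\pm1,\pm i\}$ and $q$ is any of $s_j$, $y(z_j-1)$, $z_\alpha-z_\beta$, or $z_iz_j-z_l$ for a sum relation $k_i+k_j=k_l$.
\item[(T2)] The test \eqref{E:marker}.
\item[(T3)] $\sum c_js_j-y^2$, where the form $\sum c_jk_j^2$ is any of the following: $\frac15k_1^2$; the form $\Sigma+k_p^2-k_{p'}^2$, where $\Sigma:=\sum_{j\le\mu}k_j^2$; or plus or minus the left side of a square relation.
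\end{enumerate}
We first fix $\eps$ small, then $K$ with $K\eps^3$ large, and then $\delta$ small. All three are rational and independent of $N$. The potential \eqref{E:G} then has the form $G_0+NG_1$.

\medskip
\noindent\textbf{If some pulse is not unstable, then $N\in\cS$.} Such a pulse is a base pulse that passes all the tests. By \eqref{E:apriori}, each $q(\varphi)$ in (T1) is Lipschitz in $x$ with constant $C$. If $\re(\zeta q)>\eps/2$ somewhere, then the corresponding test exceeds $K\eps/8$ on an interval of length $c\eps$, contrary to (F2). Hence $|q|\le\eps$ on $\R$ for every $q$. It follows that $\varphi$ is admissible. It also follows, by homotopy invariance of the winding number, that $k_\alpha=k_\beta$ and that all the sum relations hold.

By Lemma \ref{lem:marker}, $k_1\neq0$. By Lemma \ref{lem:square} applied to $\frac15k_1^2$, we have $k_1^2(1-C/T)\le2$. So $k_1=\pm1$.

Next we apply Lemma \ref{lem:square} to the form $\Sigma+k_p^2-k_{p'}^2$ and use \eqref{E:size}:
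\[
\Sigma\le2|k_p|+1+\frac25+\frac CT|k|^2\le C\sqrt\delta\,T .
\]
Applying the same lemma to the form in \eqref{E:input} gives $(2N+1)(1-C/T)\le C\Sigma$. Therefore, for every square relation,
\[
\frac CT\sum|c_j|k_j^2\le\frac{C\Sigma}T\le C\sqrt\delta<\frac12 .
\]
The two tests belonging to this relation give $|\sum c_jk_j^2|<1$. Since the sum is an integer, it vanishes. So $k$ solves the system, and $N\in\cS$.

\medskip
\noindent\textbf{If $N\in\cS$, then there are infinitely many stable pulses.} Take a solution $k_1,\dots,k_\mu$ with $k_1=1$. Choose $k_p$ with $2k_p+1\ge\Sigma$, and put $k_{p'}=k_p+1$. Keep these fixed and let $k_\alpha=k_\beta\to\infty$. Proposition \ref{prop:exist} provides admissible pulses with these winding vectors, and $T\to\infty$ by \eqref{E:size}. For large $T$ they are stable for the potential $-W$, by Proposition \ref{prop:stable}. It remains to check that they pass each test strictly.

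By \eqref{E:size} and Lemma \ref{lem:wind}, in particular \eqref{E:phase}, every $q$ in (T1) satisfies $|q|\le C\sqrt\delta\le\eps/4$ on $\R$. So (F1) applies to these tests. As $T\to\infty$, we have $\omega_j\to0$ for $j\ne\alpha,\beta$, and $\omega_\beta/\omega_\alpha\to1$. By \eqref{E:quant}, eventually $\omega_\alpha^2\ge\delta/4$, so Lemma \ref{lem:marker} applies to (T2). Finally, the forms in (T3) do not involve $k_\alpha$ or $k_\beta$, and each is at most $\frac15$. So Lemma \ref{lem:square} applies to them for large $T$. Different values of $k_\alpha$ give different pulses, which completes the proof. \qed

\begin{Remark}\label{rem:coercive}
The same conclusions hold for coercive potentials of degree six, depending quadratically on $N$. Replace $\frac14w_i^4$ in \eqref{E:G} by $A(\frac14w_i^4-\frac16w_i^6)$, where $A=A_0(1+N)^2$ and $A_0$ is large. In this remark constants may depend on $\eps$ and $\delta$.

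For a pulse, let $\bar w=\sup_{i,x}w_i^2$. The maximum principle for $|(y,z)|^2$ gives $|(y,z)|^2\le C(1+N)(1+\bar w)$. The maximum principle for $w_i^2$ then gives $A(\bar w^2-\bar w)\le C(1+N)^2(1+\bar w)$, so $\bar w\le2$. Hence $|W|+\sum|M_i|\le C(1+N)^2$ along the pulse. At a first point where some $w_i^2=1/4$ we would have $G>0$, contrary to $|\varphi'|^2=-2G$. So $w_i^2<1/4$ everywhere. If $w_i\not\equiv0$, the same function $h$ as before gives $Q(h)=-A\int(2w_i^4-4w_i^6)<0$. The rest of the proof is unchanged.
\end{Remark}

\section{Certifying Stable Pulses}\label{S:cert}

Our certificate expresses the absence of conjugate points through a Riccati inequality. Let $R(x)$ be a bounded symmetric matrix function that is Lipschitz on each of the half lines $\R^\pm$. For $h\in H^1$, integration by parts gives
\begin{equation}\label{E:riccati}
\int|h'|^2+\langle(R'+R^2)h,h\rangle=\int|h'-Rh|^2+\big\langle(R(0^-)-R(0^+))h(0),h(0)\big\rangle .
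\end{equation}
A \emph{certificate} consists of positive rationals $r,\eta,B$, a compactly supported, piecewise polynomial $C^1$ function $\bar\varphi$, and a piecewise linear $R$ as above that is constant near $\pm\infty$. All coefficients and nodes are rational. With $e=\bar\varphi'(0)$ and $\kappa=\eta/(1+B+\eta)$, we require the following.
\begin{enumerate}
\item[(C1)] $R'(x)+R(x)^2+\nabla^2G(v)\le-\eta$ and $\|\nabla^2G(v)\|\le B$ whenever $x$ is not a node and $|v-\bar\varphi(x)|\le r$.
\item[(C2)] $R(0^-)-R(0^+)$ is positive definite on $e^\perp$.
\item[(C3)] $\|\bar\varphi''+\nabla G(\bar\varphi)\|_{L^2}<\kappa r/2$ and $|e|>(B+2)r$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:cert}]
The conditions are finitely many first order statements about real polynomials with rational coefficients, so they can be checked by Tarski's algorithm \cite{Tarski}. The algorithm runs through all candidates. We show that a certificate exists if and only if a stable pulse does.

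Given a certificate, let $X=\{h\in H^1:e\cdot h(0)=0\}$ and $E(v)=\int\frac12|v'|^2-G(v)$. Consider any point $\bar\varphi+h$ with $h\in X$ and $\|h\|_{H^1}\le r$. By (C1), (C2) and \eqref{E:riccati}, the Hessian of $E$ there is at least $\eta\|\cdot\|_{L^2}^2$ on $X$. Combining this with the bound $B$, it is at least $\kappa\|\cdot\|_{H^1}^2$. By (C3), $E$ attains its minimum over this ball at an interior point $\varphi=\bar\varphi+h$.

This $\varphi$ solves the stationary equation on each half line, and the jump of $\varphi'$ at $0$ is a multiple of $e$. On each half line $\|h''\|_{L^2}\le(B+1)r$, so $|h'(0^\pm)|\le(B+2)r$, and therefore $e\cdot\varphi'(0^\pm)>0$. Since both $|\varphi'(0^\pm)|^2$ equal $-2G(\varphi(0))$, the jump vanishes. So $\varphi$ is a pulse. Its form $Q$ is positive on the hyperplane $X$, and $\varphi'\notin X$. Hence $\varphi$ is stable.

Conversely, let $\varphi$ be stable, so that $\varphi'(0)\ne0$. There is a rational $\eta>0$ such that $Q(h)\ge3\eta\|h\|_{L^2}^2$ whenever $\varphi'(0)\cdot h(0)=0$. Let the columns of $A_1(x)$ be a basis for the solutions of $(\cL+2\eta)h=0$ that decay at $-\infty$. There is no conjugate point $x_0\le0$, that is, no zero of $\det A_1$. Indeed, a decaying solution that vanished at $x_0$, extended by zero to the right, would have $Q(h)=2\eta\|h\|_{L^2}^2$. So $R=A_1'A_1^{-1}$ is defined on $\R^-$. It is symmetric, has a limit at $-\infty$, and satisfies
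\[
R'+R^2+\nabla^2G(\varphi)=-2\eta .
\]
Define $R$ on $\R^+$ in the same way. Applying \eqref{E:riccati} to the solutions of $h'=Rh$ gives (C2) with $e=\varphi'(0)$. These inequalities leave room for approximation. Approximate $R$ in $W^{1,\infty}(\R^\pm)$ by a function of the required type, choose $B$ large and $r$ small, and then take $\bar\varphi$ sufficiently close to $\varphi$ in $H^2$. The result is a certificate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:main} to the halting set $\cS$. The first statement is immediate. For the second, a stable pulse has width at least $T$, and its winding vector solves the Diophantine system with $|k|\le T$. A computable bound on the width would therefore make $\cS$ decidable. For the third, the set of $N$ for which ZFC proves that all pulses are unstable is recursively enumerable. If ZFC is consistent, this set is disjoint from $\cS$, because a certificate proves the opposite. Since the complement of $\cS$ is not recursively enumerable, some $N\notin\cS$ lies outside this set.
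\end{proof}

\section{Future Directions}\label{S:future}

The most immediate problem is to find the least number of components for which the existence of a stable pulse is undecidable. For $n=1$ the answer is always no. For $n=2$ stable pulses exist by Theorem \ref{thm:shape}, but we do not know whether their existence can be decided. The same question can be asked for the Swift-Hohenberg equation with polynomial nonlinearity, where conjugate points are also available \cite{BJP}.

In our examples, undecidability comes from pulses that stay for arbitrarily long distances near families of plane waves. It would be interesting to know whether the problem becomes decidable under a checkable hypothesis that excludes this, such as uniform hyperbolicity of the bounded stationary solutions without conjugate points. Under such a hypothesis, the method of \cite{BJ} might be extended from individual waves to all the stable pulses of a system.

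\begin{thebibliography}{99}
\bibitem{Adler} A. Adler. Some recursively unsolvable problems in analysis. \emph{Proc. Amer. Math. Soc.} 22 (1969), 523--526.
\bibitem{BT} C. Bachas and T. N. Tomaras. Ribbons around Mexican hats. \emph{Nuclear Phys. B} 428 (1994), 209--220.
\bibitem{BCJ} M. Beck, G. Cox, C. Jones, Y. Latushkin, K. McQuighan and A. Sukhtayev. Instability of pulses in gradient reaction-diffusion systems: a symplectic approach. \emph{Philos. Trans. Roy. Soc. A} 376 (2018), 20170187.
\bibitem{BJ} M. Beck and J. Jaquette. Validated spectral stability via conjugate points. arXiv:2105.06895 (2021).
\bibitem{BJP} M. Beck, J. Jaquette and H. Pieper. The Maslov index, degenerate crossings and the stability of pulse solutions to the Swift-Hohenberg equation. arXiv:2403.04003 (2024).
\bibitem{BB} J. B. van den Berg and D. Blanco. Stability of patterns in variational systems with continuous symmetries: a computer-assisted approach. arXiv:2611.12826 (2026).
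\bibitem{CPW} T. S. Cubitt, D. Perez-Garcia and M. M. Wolf. Undecidability of the spectral gap. \emph{Nature} 528 (2015), 207--211.
\bibitem{Davis} M. Davis. Hilbert's tenth problem is unsolvable. \emph{Amer. Math. Monthly} 80 (1973), 233--269.
\bibitem{Derrick} G. H. Derrick. Comments on nonlinear wave equations as models for elementary particles. \emph{J. Math. Phys.} 5 (1964), 1252--1254.
\bibitem{Henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.
\bibitem{KP} T. Kapitula and K. Promislow. \emph{Spectral and Dynamical Stability of Nonlinear Waves}. Springer, 2013.
\bibitem{Mat} Yu. V. Matiyasevich. Enumerable sets are Diophantine. \emph{Soviet Math. Dokl.} 11 (1970), 354--358.
\bibitem{MS} A. Monteil and F. Santambrogio. Metric methods for heteroclinic connections. \emph{Math. Methods Appl. Sci.} 41 (2018), 1019--1024.
\bibitem{Moore} C. Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.} 64 (1990), 2354--2357.
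\bibitem{Nab} A. Nabutovsky. Fundamental group and contractible closed geodesics. \emph{Comm. Pure Appl. Math.} 49 (1996), 1257--1270.
\bibitem{Rab} P. H. Rabinowitz. Homoclinics for a singular Hamiltonian system. In \emph{Geometric Analysis and the Calculus of Variations}, International Press, 1996.
\bibitem{Risler} E. Risler. Global behaviour of bistable solutions for gradient systems in one unbounded spatial dimension. arXiv:1604.02002.
\bibitem{Tao} T. Tao. On the universality of potential well dynamics. \emph{Dyn. Partial Differ. Equ.} 14 (2017), 219--238.
\bibitem{Tarski} A. Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\end{thebibliography}

\end{document}
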